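\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\oplusinf}{\mathbin{\oplus_{\infty}}}
\newcommand{\rnorm}[1]{\lVert #1\rVert_{\mathrm r}}
\newcommand{\Lr}{\mathcal L_{\mathrm r}}

\title{A short proof of the positive Miljutin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laguna-Ricart, Mart\'inez-Cervantes, Rondo\v s and Salguero-Alarc\'on proved
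that any two uncountable compact metric spaces $K$ and $L$ admit a positive
isomorphism $T:C(K)\to C(L)$ with regular inverse and
$\|T\|\,\rnorm{T^{-1}}\leq 9+6\sqrt3$. We give a short proof, with the same
constant. The equation $Tx=y$ is solved by two applications of the contraction
principle. The regularity of $T^{-1}$, with its bound, then follows formally.
The argument also yields a decomposition theorem of Kania and Lewicki in which
the same constant appears.
\end{abstract}

\maketitle

\section{Introduction}

By Miljutin's theorem, the spaces $C(K)$ with $K$ uncountable, compact and
metrizable form a single isomorphism class \cite{Miljutin,Pelczynski}. C\'uth,
Havelka, Rondo\v s and Sar{\i} asked whether there is a version of this result
for \emph{positive isomorphisms}, meaning surjective isomorphisms that send
non-negative functions to non-negative functions \cite[Question~0.1]{CHRS}.
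Nothing is required of the inverse. Laguna-Ricart, Mart\'inez-Cervantes,
Rondo\v s and Salguero-Alarc\'on gave the following answer, in which
$\rnorm{\cdot}$ denotes the regular norm.

\begin{theorem}[{\cite[Theorem~1.1]{LMRS}}]\label{thm:main}
For any uncountable compact metrizable spaces $K$ and $L$ there is a positive
isomorphism $T:C(K)\to C(L)$, with regular inverse, such that
\[
\|T\|\leq\sqrt{9+6\sqrt3}
\qquad\text{and}\qquad
\rnorm{T^{-1}}\leq\sqrt{9+6\sqrt3}.
\]
\end{theorem}

The proof in \cite{LMRS} starts with two operators on spaces of convergent
sequences. Each is inverted by an explicit alternating sum, and each inverse is
given a positive majorant. An absorption theorem transfers these operators to
the ambient lattices. The majorants are then followed through the composition,
and the resulting bound is minimized over three parameters.

The purpose of this note is to give a proof that needs none of these steps. It
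rests on two observations.
\begin{itemize}
\item The equation $Tx=y$ amounts to two successive instances of one problem,
a kind of division with remainder, which the contraction principle solves. The
bound for $\|T^{-1}\|$ is read off from the equations, and no inverse is
computed.
\item This argument uses no order, and it works for arbitrary Banach spaces. In
particular, it works for spaces of regular operators, where it produces
$T^{-1}$ as a regular operator with the same bound. So no majorant has to be
constructed.
\end{itemize}

The operator itself is not new: formula \eqref{eq:T} is a coordinate-free form
of the composition used in \cite{LMRS}, and the numerical values of its
parameters come from that paper. What is new is the proof that it works. The
general strategy goes back to Pe{\l}czy\'nski's decomposition method. Kania and
Lewicki \cite{KL}, improving a bound of Korpalski and Plebanek, had earlier
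reached the constant $9+6\sqrt3$ in a version of that method without
positivity. The agreement of the two constants is pointed out in \cite{LMRS}.
Here both come from Proposition~\ref{prop:iso}.

\subsection{Content}
Section~\ref{sec:retracts} recalls, with a direct proof, the classical
topological input. Section~\ref{sec:CB} contains the new argument and completes
the proof of Theorem~\ref{thm:main}. Section~\ref{sec:other}, which that proof
does not use, records some other special cases.

\subsection{Preliminaries}\label{subsec:prelim}
Scalars are real, operators are bounded and linear, and a \emph{contraction} is
an operator of norm at most one. An operator $S:Y\to E$ between Banach lattices
is \emph{regular} if $\pm S\leq R$ for some positive operator $R$, and
$\rnorm S$ is the infimum of $\|R\|$ over all such $R$. We write $\Lr(Y,E)$ for
the space of regular operators with this norm. One has $\|S\|\leq\rnorm S$,
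with equality when $S\geq0$. We use three standard facts.
\begin{enumerate}
\item[(R1)] $\Lr(Y,E)$ is a Banach space.
\item[(R2)] $\rnorm{PS}\leq\rnorm S$ for every positive contraction $P$.
\item[(R3)] $\Lr(Y,E_1\oplusinf E_2)=\Lr(Y,E_1)\oplusinf\Lr(Y,E_2)$
isometrically.
\end{enumerate}
The last two are immediate from the definition. For (R1), if $\pm S_n\leq R_n$
and $\sum\|R_n\|<\infty$, then $\pm\sum_{n>N}S_n\leq\sum_{n>N}R_n$ for all $N$,
so $\sum S_n$ converges in the regular norm.

\section{Positive retracts}\label{sec:retracts}

We follow the terminology of \cite{LMRS}.

\begin{definition}
A Banach space $V$ is a \emph{contractive retract} of a Banach space $Z$ if
$QJ=\Id_V$ for some contractions $J:V\to Z$ and $Q:Z\to V$. We speak of a
\emph{positive contractive retract} when the spaces are Banach lattices and
$J,Q$ can be taken positive.
\end{definition}

The next statement is classical; see \cite{Pelczynski,Rosenthal} and
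\cite[Proposition~2.3]{LMRS}. We include the known proof by product measures,
in the spirit of Pe{\l}czy\'nski \cite{Pelczynski} and Ditor \cite{Ditor}. It
uses Borsuk's extension theorem \cite[Theorem~4.4.4]{AK}: if $F$ is a nonempty
closed subset of a compact metric space $K$, there is a contraction
$D:C(F)\to C(K)$ with $D1=1$ and $(Df)|_F=f$ for all $f$. Like every unital
contraction between $C(K)$-spaces, $D$ is positive.

\begin{proposition}\label{prop:retract}
If $K$ and $M$ are nonempty compact metric spaces and $K$ is uncountable, then
$C(M)$ is a positive contractive retract of $C(K)$.
\end{proposition}

\begin{proof}
For each $n$ take a finite partition of unity $(\varphi_{n,i})_{i\in I_n}$ on
$M$ whose closed supports have diameter at most $1/n$. Let $F$ consist of those
$\omega\in\prod_nI_n$ for which $\bigcap_n\supp\varphi_{n,\omega_n}$ is
nonempty, and let $\pi(\omega)$ be the only point of this intersection. The set
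$F$ is closed, by the compactness of $M$. The map $\pi:F\to M$ is continuous,
since $\omega_n=\eta_n$ implies $d(\pi(\omega),\pi(\eta))\leq1/n$.

For $t\in M$, the product probability measure
\[
\mu_t=\bigotimes_n\Bigl(\sum_{i\in I_n}\varphi_{n,i}(t)\,\delta_i\Bigr)
\]
is carried by $\pi^{-1}(t)$. The function $t\mapsto\int_Ff\,d\mu_t$ is
continuous when $f$ depends on finitely many coordinates, and hence, by
density, for every $f\in C(F)$. As $F$ embeds in the Cantor set, which embeds
in $K$, we may assume $F\subseteq K$. Then
\[
Jg=D(g\circ\pi),\qquad (Qf)(t)=\int_Ff\,d\mu_t
\]
define positive contractions $J:C(M)\to C(K)$ and $Q:C(K)\to C(M)$ with
$QJ=\Id$.
\end{proof}

\section{A Cantor--Bernstein principle by fixed points}\label{sec:CB}

\subsection{Division with remainder}

\begin{lemma}\label{lem:division}
Let $V$ be a contractive retract of $Z$ by means of $J$ and $Q$. Let
$\lambda>1$ and let $G:V\to V$ be a $1$-Lipschitz map. For every $z\in Z$ there
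is exactly one pair $(r,v)\in Z\times V$ such that
\[
z=r+\lambda Jv,\qquad Qr=G(v).
\]
This pair satisfies $\lambda\|v\|\leq\|z\|+\|G(v)\|$.
\end{lemma}

\begin{proof}
Substituting $r=z-\lambda Jv$ turns the second equation into
$v=\lambda^{-1}(Qz-G(v))$. This has a unique solution by Banach's fixed point
theorem, and it gives the estimate.
\end{proof}

\subsection{An isomorphism of Banach spaces}
Let $X,Y,U,V$ be Banach spaces. Assume that $U$ is a contractive retract of $X$
by means of $J_X,Q_X$, and that $V$ is a contractive retract of $Y$ by means of
$J_Y,Q_Y$. Assume also that we are given surjective linear isometries
\[
Y\oplusinf U\longrightarrow U
\qquad\text{and}\qquad
X\oplusinf V\longrightarrow V,
\]
both written $(s,t)\mapsto[s,t]$. Thus each $v\in V$ is uniquely of the form
$v=[v',v'']$ with $v'\in X$ and $v''\in V$.

Fix $a,b>1$ with $(a-1)(b-1)=1$. Given $x\in X$, define in turn
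$(w,u)\in Y\times U$, $v\in V$ and $Tx\in Y$ by
\begin{equation}\label{eq:T}
[w,u]=Q_Xx,\qquad
v=\Bigl[\frac{x+aJ_Xu}{1+a},\,Q_Yw\Bigr],\qquad
Tx=w+bJ_Yv.
\end{equation}

\begin{proposition}\label{prop:iso}
The operator $T:X\to Y$ is bijective, and
\[
\|T\|\leq1+b,\qquad \|T^{-1}\|\leq(a+1)(2a-1).
\]
\end{proposition}

\begin{proof}
The vectors $w,u,v$ in \eqref{eq:T} depend linearly on $x$ and have norm at
most $\|x\|$. Hence $\|T\|\leq1+b$.

Let $y\in Y$. Rearranging \eqref{eq:T}, we see that $Tx=y$ if and only if there
are $w,u,v$ with
\begin{alignat}{2}
y&=w+bJ_Yv,&\qquad Q_Yw&=v'',\label{eq:first}\\
(1+a)v'&=x+aJ_Xu,&\qquad Q_Xx&=[w,u].\label{eq:second}
\end{alignat}
By Lemma~\ref{lem:division} with $G(v)=v''$, exactly one pair $(w,v)$ solves
\eqref{eq:first}. With that pair fixed, Lemma~\ref{lem:division} with
$G(u)=[w,u]$ shows that exactly one pair $(x,u)$ solves \eqref{eq:second}. So
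$T$ is bijective.

Now let $\|y\|\leq1$. The first application of the lemma gives
$b\|v\|\leq1+\|v\|$, whence
\[
\|v\|\leq\frac1{b-1}=a-1,\qquad \|w\|\leq1+b(a-1)=a+1.
\]
The second one therefore gives
\[
a\|u\|\leq a^2-1+\max\{a+1,\|u\|\}.
\]
Whichever term attains the maximum, we get $\|u\|\leq a+1$. Finally, by
\eqref{eq:second},
\[
\|x\|\leq a^2-1+a(a+1)=(a+1)(2a-1).\qedhere
\]
\end{proof}

From now on we take $a=(1+\sqrt3)/2$ and $b=2+\sqrt3$. Then $(a-1)(b-1)=1$, and
the product of the two bounds is
\begin{equation}\label{eq:constant}
(3+\sqrt3)\cdot\frac{3+3\sqrt3}{2}=9+6\sqrt3.
\end{equation}

\subsection{Positivity and regularity}

\begin{theorem}\label{thm:CB}
Let $X,Y,U,V$ be Banach lattices such that $U$ is a positive contractive
retract of $X$ and $V$ is a positive contractive retract of $Y$. Suppose that
$Y\oplusinf U$ is lattice isometric to $U$, and $X\oplusinf V$ to $V$. Then
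there is a positive isomorphism $T:X\to Y$ with regular inverse and
$\|T\|\,\rnorm{T^{-1}}\leq9+6\sqrt3$.
\end{theorem}

\begin{proof}
Let $T$ be the isomorphism of Proposition~\ref{prop:iso}, built from the given
positive contractions and lattice isometries. If $x\geq0$, then $w,u,v$ and
$Tx$ in \eqref{eq:T} are positive. So $T\geq0$.

For $E=X,Y,U,V$ put $\widehat E=\Lr(Y,E)$, and let $J_X,Q_X,J_Y,Q_Y$ and the two
isometries act on these spaces by composition on the left. By (R1)--(R3), the
Banach spaces $\widehat X,\widehat Y,\widehat U,\widehat V$ again satisfy the
assumptions of Proposition~\ref{prop:iso}. The operator
$\widehat X\to\widehat Y$ that \eqref{eq:T} defines for them is $S\mapsto TS$,
as one sees by evaluating at each $y\in Y$. Since $\Id_Y$ lies in the unit ball
of $\widehat Y$, the proposition provides $S\in\Lr(Y,X)$ with
\[
TS=\Id_Y,\qquad \rnorm S\leq(a+1)(2a-1).
\]
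Necessarily $S=T^{-1}$, and \eqref{eq:constant} gives the estimate.
\end{proof}

\subsection{Proof of the positive Miljutin theorem}
Let $M$ be the one-point compactification of the disjoint union of countably
infinitely many copies of $K$ and as many copies of $L$. It is compact and
metrizable, and both $K\sqcup M$ and $L\sqcup M$ are homeomorphic to $M$. Hence
$C(K)\oplusinf C(M)$ and $C(L)\oplusinf C(M)$ are lattice isometric to $C(M)$.
By Proposition~\ref{prop:retract}, $C(M)$ is a positive contractive retract of
both $C(K)$ and $C(L)$. So Theorem~\ref{thm:CB} applies with
\[
X=C(K),\qquad Y=C(L),\qquad U=V=C(M).
\]
Multiplying the resulting $T$ by the positive scalar that makes $\|T\|$ and
$\rnorm{T^{-1}}$ equal, we obtain Theorem~\ref{thm:main}.\qed

\section{Sequence spaces and isometric squares}\label{sec:other}

Two other choices of $U$ and $V$ recover earlier results. First, let $U=c(Y)$
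and $V=c(X)$ be the lattices of convergent sequences, and let $[s,t]$ place $s$
in front of the sequence $t$. Then Theorem~\ref{thm:CB} becomes the contractive
case of \cite[Theorem~3.4]{LMRS}, and \eqref{eq:T} is the operator called $T_0$
there, with third parameter $b/(1+a)$. This is the case from which
\cite[Section~4]{LMRS} derives positive isomorphisms for Miljutin compacta,
Dugundji compacta and compact groups. The present argument therefore serves for
those results too.

Second, let $U=Y$ and $V=X$. Then Proposition~\ref{prop:iso} gives the theorem
of Kania and Lewicki \cite[Theorem~B]{KL}: if two Banach spaces are contractive
retracts of each other, and each is isometric to its own $\oplusinf$-square,
their Banach--Mazur distance is at most $9+6\sqrt3$. They applied it to
$\ell_\infty$ and $L_\infty[0,1]$. Theorem~\ref{thm:CB} adds positivity to that
application with no loss in the constant.

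\begin{corollary}
In each direction between $\ell_\infty$ and $L_\infty[0,1]$ there is a positive
isomorphism $T$ with regular inverse and $\|T\|\,\rnorm{T^{-1}}\leq9+6\sqrt3$.
\end{corollary}

\begin{proof}
Both lattices are $C(K)$-spaces, and each is lattice isometric to its
$\oplusinf$-square. Each embeds in the other by a unital isometry $J$. In one
direction, use a partition of $[0,1)$ into a sequence of nondegenerate
intervals. In the other, send a function to its averages over all dyadic
intervals. Both spaces are $1$-injective \cite[Section~4.3]{AK}, that is,
operators into them extend from subspaces with the same norm. So in each case
$J^{-1}$ extends to a contraction $Q$. Being unital contractions, $J$ and $Q$
are positive. Now apply Theorem~\ref{thm:CB} with $U=Y$ and $V=X$.
\end{proof}

\section*{AI disclosure}
This note was written by Claude, an AI system.

\begin{thebibliography}{9}

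\bibitem{AK}
F.~Albiac and N.~J. Kalton, \emph{Topics in Banach space theory}, 2nd ed.,
Graduate Texts in Mathematics, vol.~233, Springer, 2016.

\bibitem{CHRS}
M.~C\'uth, J.~Havelka, J.~Rondo\v s, and B.~Sar{\i}, \emph{The classification
of $C(K)$ spaces for countable compacta by positive isomorphisms}, preprint
(2026), arXiv:2601.11463.

\bibitem{Ditor}
S.~Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in
continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970),
443--452.

\bibitem{KL}
T.~Kania and G.~Lewicki, \emph{$(\lambda^+)$-injective Banach spaces}, preprint
(2026), arXiv:2603.09710.

\bibitem{LMRS}
J.~Laguna-Ricart, G.~Mart\'inez-Cervantes, J.~Rondo\v s, and
A.~Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem},
preprint (2026), arXiv:2609.14148.

\bibitem{Miljutin}
A.~A. Miljutin, \emph{Isomorphism of the spaces of continuous functions over
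compact sets of the cardinality of the continuum} (Russian), Teor.
Funkci\u{\i} Funkcional. Anal. i Prilo\v zen. \textbf{2} (1966), 150--156.

\bibitem{Pelczynski}
A.~Pe{\l}czy\'nski, \emph{Linear extensions, linear averagings, and their
applications to linear topological classification of spaces of continuous
functions}, Dissertationes Math. \textbf{58} (1968).

\bibitem{Rosenthal}
H.~P. Rosenthal, \emph{The Banach spaces $C(K)$}, Handbook of the geometry of
Banach spaces, vol.~2, North-Holland, 2003, pp.~1547--1602.

\end{thebibliography}

\end{document}
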